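# Optimal quantum illumination of a lossy target of unknown phase: An exact solution of the sequential interaction model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum illumination (QI) uses entanglement with a stored idler to detect a faint reflector in thermal noise. Srivastava and Dasgupta recently modeled a lossy target with its own temperature and compared the two-mode squeezed state (TMSS) with the coherent state (CS). We solve this model over all probes and receivers when the return phase is unknown. For exactly $K$ photons in $M$ modes, one maximally entangled probe and one pair-counting receiver are optimal at every reflectivity and temperature, even against adaptive protocols, and the minimum error probability is an explicit sum. We obtain the exact optimal error exponent and prove that both the CS and the TMSS fall strictly short of it. For a weak probe and a cold target, the quantum gain in the part of the exponent due to the probe grows without bound with the thermal contrast. For a known phase, we determine the nonadaptive exponent within a factor of two and strictly sharpen the Nair–Gu bound.

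## I. INTRODUCTION

In QI, a signal probes a noisy region and the return is measured together with an idler [1]. For a weak signal in a bright background, the TMSS gives an error exponent four times (6 dB) that of the CS [2]. Sum-frequency generation with feed-forward attains this advantage [3].

Less is known about the best probe. The TMSS is optimal for asymmetric testing [4] and in the limit of zero reflectivity, but not at finite reflectivity [5]. Nair and Gu bounded the error probability of every probe [6], and high-dimensional Bell states approach their exponent at low brightness [7,8]. Phase covariance reduces the search to probes with a number-diagonal signal [9,10], and numerical methods exist for related problems [11]. Finding the optimal input for discriminating Gaussian channels at fixed energy is listed as an open problem in Ref. [12].

A realistic target has two further features. It changes the received noise [13], and its return phase is rarely known. Srivastava and Dasgupta [14] included both in a model of two successive beam splitters. They compared the TMSS and the CS through a signal-to-noise ratio (SNR), including its phase average, and through a numerical quantum Chernoff bound at small photon numbers. Earlier studies of an unknown phase analyzed particular receivers for the TMSS [15,16], and Chen and Zhuang found that 6 dB survives as the brightness tends to zero [16]. More recently, Shiraiwa and Kukita showed that identical measurements on single copies give no advantage at leading order in the reflectivity [17]. They left multimode probes and collective or adaptive schemes open.

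We optimize over all of these, with no expansion in reflectivity, brightness or noise. Our contributions are as follows.

1. We find the optimal probe, receiver and error probability at finite size (Theorem 1).
2. We derive the optimal exponent and show that the CS and the TMSS are strictly suboptimal (Theorems 2 and 3).
3. We bound what a phase reference can add (Theorem 4).

Adaptivity was previously known not to help asymptotic asymmetric testing against a replacer channel [18]. Our statement holds at finite size and for every decision problem about the channel.

Section II sets out the model. Section III solves it, Sec. IV compares the error exponents, and Sec. V concludes.

## II. MODEL AND PERFORMANCE MEASURES

### A. Sequential interaction model

In Ref. [14], the signal $a_s$ mixes first with an environmental mode $a_h$ and then with a target mode $a_t$. These are thermal, with mean photon numbers $n_{th}$ and $n_t$. When the target is present (hypothesis $H_1$), the return is

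$$a_R=e^{i\phi}\left[\sqrt{p\eta}\,a_s+\sqrt{p(1-\eta)}\,a_h+\sqrt{1-p}\,a_t\right].\tag{1}$$

This is a thermal-loss channel with transmissivity and output noise

$$\kappa_1=p\eta,\qquad n_1=p(1-\eta)n_{th}+(1-p)n_t .\tag{2}$$

When the target is absent ($H_0$), the channel has parameters $(\kappa_0,n_0)$. The text of Ref. [14] takes the signal to be lost, so that $\kappa_0=0$. Its Eq. (5), read literally, gives $\kappa_0=1-\eta$ and $n_0=\eta n_{th}$. Our exact solution and the general exponent formula cover both readings. We assume $n_0,n_1>0$.

The phase $\phi$ is common to all $M$ modes and, except in Sec. IV D, uniformly distributed. The statistics of the optimal scheme will not depend on $\phi$, so that scheme is also optimal for the worst-case phase.

For a channel $(\kappa,n)$, define

$$u=\frac{n}{n+1},\quad v=1-\frac{\kappa}{n+1},\quad \gamma=(1-u)(1-v),\quad w=\frac{\gamma}{uv}.\tag{3}$$

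At $\phi=0$ the channel is a pure loss of transmissivity $1-v$ followed by a quantum-limited amplifier of gain $1/(1-u)$ [6,19]. Every pair $0<u,v<1$ defines such a channel. Its Kraus operators $A_{\nu\mu}$ remove $\mu$ photons and add $\nu$:

$$A_{\nu\mu}|m+\mu\rangle=\sqrt{(1-u)u^\nu v^\mu\gamma^m\binom{m+\mu}{m}\binom{m+\nu}{m}}\;|m+\nu\rangle ,\tag{4}$$

and they annihilate states with fewer than $\mu$ photons.

### B. Protocols, error probability and error exponent

A general protocol starts from a state $|\psi\rangle$ of a memory and the first signal mode. After the $m$th return it applies an isometry $V_m$, which emits the next signal mode if $m<M$. It ends with a measurement $\{\Omega_\alpha\}$. Mixed states and feedback are included by purification.

For strings $\mathbf i$ and $\mathbf o$ of sent and returned photon numbers, let

$$|\chi_{\mathbf o\mathbf i}\rangle=V_M|o_M\rangle\langle i_M|\cdots V_1|o_1\rangle\langle i_1|\psi\rangle .\tag{5}$$

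Write $|\mathbf i|=\sum_m i_m$. The protocol *sends exactly (at most) $K$ photons* if $\chi_{\mathbf o\mathbf i}=0$ unless $|\mathbf i|=K$ ($|\mathbf i|\le K$). In other words, a counter in the outgoing beam would obey this constraint whatever is returned. A *nonadaptive* protocol prepares all signal modes at once, with an arbitrary idler. For these protocols we also allow the weaker constraint that the mean photon number be at most $MN$.

For outcome distributions $P_0,P_1$ and equal priors, we use

$$P_e=\tfrac12\sum\min(P_0,P_1),\qquad Q_b=\sum P_0^{1-b}P_1^{b}\quad(0\le b\le1).\tag{6}$$

Neither decreases under classical post-processing. The exponent of such a quantity is the limit of $-M^{-1}$ times its logarithm.

We do not use the phase-averaged SNR gain of Ref. [14]. In our notation, the gain at fixed phase given there is

$$G=\frac{(N+1)(2n_1+1)}{\kappa_1[1+4N(N+1)\cos^2\phi]+(2N+1)n_1+(1-\kappa_1)(N+1)} .$$

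Twice the denominator minus the numerator is at least $1+(2n_1+1-2\kappa_1)N$. Hence $G<2$ at every phase when $n_1\ge1/2$, and the ratio of the phase-integrated SNRs is also below 2. The reported value of 14 dB therefore does not follow from those expressions.

## III. EXACT SOLUTION FOR THE ERROR PROBABILITY

### A. Probe and receiver

Let $M\ge2$, $d_k=\binom{M+k-1}{k}$ and $d_{-1}=0$. The probe is

$$|\Phi_K\rangle=d_K^{-1/2}\sum_{|\mathbf i|=K}|\mathbf i\rangle_{\rm signal}|\mathbf i\rangle_{\rm idler}.\tag{7}$$

It is the $K$-pair component of $M$ copies of the TMSS. For $K=1$ it is Lloyd's probe [1].

Let $\hat r$ and $\hat k$ be the total return and idler photon numbers, with joint eigenspaces $\mathcal H_{r,k}$. The pair operator $S=\sum_m a_{R,m}a_{I,m}$ obeys $[S,S^\dagger]=M+\hat r+\hat k$. We need the standard $SU(1,1)$ ladder decomposition that it generates (see, e.g., Ref. [20]).

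The commutator shows that $S^\dagger$ is injective. Hence $\mathcal V_{j,q}=\ker S\cap\mathcal H_{j,q}$ has dimension $d_jd_q-d_{j-1}d_{q-1}$. Iterating $\mathcal H_{r,k}=\mathcal V_{r,k}\oplus S^\dagger\mathcal H_{r-1,k-1}$ gives

$$\mathcal H_{r,K}=\bigoplus_{l=0}^{\min(r,K)}S^{\dagger l}\,\mathcal V_{r-l,K-l}.\tag{8}$$

For $f\in\mathcal V_{j,K-l}$, the commutator also gives $SS^{\dagger l}f=l(M+K+j-1)S^{\dagger(l-1)}f$. The summands in Eq. (8) are therefore eigenspaces of $S^\dagger S$. Their eigenvalues $l(M+K+r-l-1)$ increase strictly with $l$, so they are orthogonal.

Let $\Pi_{j,l}$ project onto $S^{\dagger l}\mathcal V_{j,K-l}$. Its rank is $D(j,l)=d_jd_{K-l}-d_{j-1}d_{K-l-1}>0$, and iterating the ladder relation yields

$$S^{\dagger m}S^m\,\Pi_{j,l}=(m!)^2\binom lm\binom{M+K+j-1}{m}\Pi_{j,l}.\tag{9}$$

The receiver measures $\{\Pi_{j,l}\}$, which records $l$ pairs and $j$ unpaired return photons. It can be realized by ideal sum-frequency generation with a strongly damped output mode, whose jump operator is $S$ (compare Refs. [3,15]). Each emitted photon lowers $l$ by one, and emission stops at $l=0$. Counting the emitted photons gives $l$, and counting the remaining return photons gives $j$. No feed-forward is needed.

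To find the statistics, let $J$ be the unnormalized Choi matrix of the $M$ channels at $\phi=0$. For one mode, Eq. (4) says that

$$(A_{\nu\mu}\otimes 1)\sum_i|i,i\rangle=\sqrt{(1-u)u^\nu v^\mu}\;e^{\sqrt\gamma\,a_R^\dagger a_I^\dagger}|\nu,\mu\rangle .$$

Therefore

$$J=(1-u)^M\,e^{\sqrt\gamma S^\dagger}u^{\hat r}v^{\hat k}e^{\sqrt\gamma S},\tag{10}$$

where each matrix element is a finite sum. The block $J_{r,K}$ on $\mathcal H_{r,K}$ contains only terms with equal powers of $S^\dagger$ and $S$. By Eq. (9),

$$J_{r,K}=\sum_{j+l=r}\lambda(j,l)\,\Pi_{j,l},\qquad
\lambda(j,l)=(1-u)^M\sum_{m=0}^{l}\binom lm\binom{M+K+j-1}{m}\gamma^m u^{j+l-m}v^{K-m}.\tag{11}$$

Since $J$ conserves $\hat r-\hat k$, the output of $\Phi_K$ is $d_K^{-1}\bigoplus_rJ_{r,K}$, for every $\phi$. The outcome distribution is

$$P_{M,K}(j,l)=\frac{D(j,l)\,\lambda(j,l)}{d_K},\qquad j\ge0,\quad 0\le l\le K.\tag{12}$$

We write $P_e(M,K)$ and $Q_b(M,K)$ for Eq. (6) evaluated on these distributions.

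### B. Optimality

**Theorem 1.** *Consider a protocol on $M\ge2$ modes with an unknown phase.*

*(a) If it sends exactly $K$ photons, there is a conditional probability $\Theta$, independent of $\kappa$ and $n$, such that*

$$\Pr(\alpha)=\sum_{j,l}\Theta(\alpha|j,l)\,P_{M,K}(j,l).\tag{13}$$

*(b) If it sends at most $K$ photons, the same holds with $P_{M+1,K}$.*

*(c) If it is nonadaptive and its total photon number has distribution $\pi_k$, its outcome is a channel-independent post-processing of $\pi_kP_{M,k}(j,l)$. The probe $\sum_k\sqrt{\pi_k}|\Phi_k\rangle$ attains this distribution when $k$ is also measured.*

*Proof.* We represent a protocol by positive operators, as in Ref. [21], and then use statistical completeness in the sense of Ref. [22].

Suppose at most $K$ photons are sent. For Kraus strings $\boldsymbol\nu,\boldsymbol\mu$, the final vector is, up to a global phase, the finite sum

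$$\sum_{\mathbf i}e^{i\phi|\mathbf i|}\langle\mathbf o|A_{\boldsymbol{\nu\mu}}|\mathbf i\rangle\,|\chi_{\mathbf o\mathbf i}\rangle,\qquad \mathbf o=\mathbf i-\boldsymbol\mu+\boldsymbol\nu .$$

Averaging over $\phi$ removes cross terms with different $|\mathbf i|$. Summing over the Kraus strings gives

$$\Pr(\alpha)=\sum_{k\le K}\sum_r{\rm Tr}\,[W^{r,k}_\alpha J_{r,k}],\qquad
\langle\mathbf o',\mathbf i'|W_\alpha^{r,k}|\mathbf o,\mathbf i\rangle=\langle\chi_{\mathbf o'\mathbf i'}|\Omega_\alpha|\chi_{\mathbf o\mathbf i}\rangle .\tag{14}$$

Each $W_\alpha^{r,k}$ is a positive semidefinite matrix on $\mathcal H_{r,k}$ that does not depend on the channel.

(a) Only $k=K$ contributes. By Eq. (11), $\Pr(\alpha)=\sum_{j,l}\omega_\alpha(j,l)\lambda(j,l)$, where $\omega_\alpha(j,l)={\rm Tr}[W_\alpha^{j+l,K}\Pi_{j,l}]\ge0$. Put $\omega=\sum_\alpha\omega_\alpha$. Probabilities sum to one whichever channel is inserted, so for all $0<u,v<1$,

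$$1=\sum_{m=0}^K(1-v)^mv^{K-m}\,(1-u)^{M+m}\sum_{r\ge m}c_{m,r}\,u^{r-m},\tag{15}$$

where

$$c_{m,r}=\sum_{l=m}^{\min(r,K)}\binom lm\binom{M+K+r-l-1}{m}\,\omega(r-l,l).\tag{16}$$

All terms are nonnegative, so the rearrangement is valid and each series converges.

The polynomials $(1-v)^mv^{K-m}$ are linearly independent. The coefficient of each in Eq. (15) must therefore equal $\binom Km$. Uniqueness of power series in $u$ then fixes every $c_{m,r}$. For fixed $r$, Eq. (16) is a triangular system with nonzero diagonal entries $\binom{M+K+r-m-1}{m}$.

Normalization alone thus determines $\omega$. Since $D/d_K$ is a solution by Eq. (12), every protocol has $\omega=D/d_K$. Taking $\Theta=\omega_\alpha/\omega$ proves (a).

(b) We send the unused photons into one extra mode and ignore its return. Formally, define on $M+1$ modes

$$\widetilde W_\alpha^{r',K}=\bigoplus_{k\le K,\ r\le r'}W_\alpha^{r,k}\otimes|r'-r,K-k\rangle\langle r'-r,K-k| .$$

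The extra mode contributes its transition probability from $K-k$ to $r'-r$ photons, which sums to one over $r'$. These positive operators therefore reproduce Eq. (14) for every channel, and they involve only $k=K$. The proof of (a) used only positivity and normalization, so it applies to them.

(c) The phase average replaces the probe by the mixture of its $k$-photon components, with weights $\pi_k$. Apply (a) to each component. For the stated probe, measuring $\hat k$ selects $\Phi_k$ with probability $\pi_k$. ∎

The minimum error probability with exactly $K$ photons, adaptive protocols included, is thus

$$\boxed{\,P_e(M,K)=\frac1{2d_K}\sum_{j=0}^\infty\sum_{l=0}^K D(j,l)\,\min\{\lambda_0(j,l),\lambda_1(j,l)\}\,}\tag{17}$$

where $\lambda_h$ is Eq. (11) under $H_h$. With at most $K$ photons, the minimum lies between $P_e(M+1,K)$ and $P_e(M,K)$. For nonadaptive protocols of bounded mean energy, it is the infimum of $\sum_k\pi_kP_e(M,k)$ over $\sum_kk\pi_k\le MN$.

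Because $\Theta$ does not depend on the channel, the same probe and receiver are optimal for any priors, for the whole receiver operating characteristic, and for estimating reflectivity or temperature. For a fading target, one replaces $\lambda_1$ by its average over the reflectivity.

The TMSS has the form in (c), with $\pi_k=d_kN^k/(N+1)^{M+k}$. Theorem 1 therefore also gives its optimal receiver and its exact error probability in the setting of Refs. [15,16].

We record two consequences. Applying (b) to $\Phi_k$ gives

$$P_e(M,k)\ge P_e(M+1,K),\qquad Q_b(M,k)\ge Q_b(M+1,K)\qquad(k\le K).\tag{18}$$

For $K=\lceil MN\rceil$, Markov's inequality gives $\sum_{k\le K}\pi_k\ge1/(K+1)$. Every nonadaptive protocol of mean energy at most $MN$ thus obeys

$$P_e\ge\frac{P_e(M+1,K)}{K+1},\qquad Q_b\ge\frac{Q_b(M+1,K)}{K+1}.\tag{19}$$

## IV. COMPARATIVE STUDY FOR THE ERROR EXPONENT

Both protocols below produce two counts $(j,l)=(Mx,My)$. Under $H_h$ these have probability $e^{-MI_h(x,y)+o(M)}$, uniformly on compact sets, with geometric tails. The functions $I_h$ are continuous and convex. Laplace's method then shows that the exponent of $Q_b$ is $\min_{x,y}[(1-b)I_0+bI_1]$. By the minimax theorem, the exponent of $P_e$ is

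$$\min_{x,y}\max(I_0,I_1)=\max_{0\le b\le1}\min_{x,y}\,[(1-b)I_0+bI_1].\tag{20}$$

We use the concave function $g(x)=(1+x)\ln(1+x)-x\ln x$. For $0<z<1$ it satisfies

$$\min_{x\ge0}\,[-g(x)-x\ln z]=\ln(1-z),\quad\text{attained at }x=\frac z{1-z}.\tag{21}$$

Except in Eqs. (24)–(25), we take $\kappa_0=0$ and $\kappa_1>0$. We abbreviate $v=v_1$, $w=w_1$, $\tau=1-v$, and set

$$U=u_0^{1-b}u_1^b,\qquad C=(1-u_0)^{1-b}(1-u_1)^b .$$

With no probe, the exponent of $Q_b$ is the passive term $E_b(0)=\ln[(1-U)/C]\ge0$.

### A. Classical protocol

Passive interferometers commute with the channels, so a CS of energy $MN$ may be placed in one mode. The phase-averaged outputs are then diagonal in photon number. The total count $j$ in the empty modes and the count $l$ in the occupied mode are sufficient statistics. Under $H_1$, Eq. (4) gives

$$\Pr(l)=(1-u_1)u_1^l\,e^{-\tau MN}\sum_m\binom lm\frac{(\tau MN/n_1)^m}{m!}.$$

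The sum is the constant term of $(1+t)^le^{\tau MN/(n_1t)}$, so it is at most the infimum of that expression over $t>0$. Stirling's formula for its largest term shows that this bound has the correct exponent. With $\tau_0=0$ and $\tau_1=\tau$,

$$I_h^C=-g(x)-\ln(1-u_h)-(x+y)\ln u_h+\tau_hN-\inf_{t>0}\Big[y\ln(1+t)+\frac{\tau_hN}{n_ht}\Big].$$

After minimizing over $x$ by Eq. (21), the exponent of $Q_b$ is

$$E_b(0)+\min_{y\ge0}\sup_{t>0}\Big\{b\tau N\Big(1-\frac1{n_1t}\Big)-y\ln[U(1+t)^b]\Big\}.$$

The choice $t=U^{-1/b}-1$ removes $y$. The expression is concave in $\ln t$, and this $t$ is its maximizer when $y=\tau N(1+t)/(n_1t^2)$. The exponent of $Q_b$ is therefore $E_b(0)+\sigma_bN$, and

$$E^C(N)=\max_b\,[E_b(0)+\sigma_bN],\qquad \sigma_b=b\tau\Big[1-\frac1{n_1(U^{-1/b}-1)}\Big].\tag{22}$$

For $0<b<1$ we have $U^{1/b}<u_1$, and hence

$$0<\sigma_b<b\tau<-b\ln v .\tag{23}$$

Both $\sigma_b$ and $E_b(0)$ vanish at $b=0$ and $b=1$.

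Mixtures of coherent states do no better. A weight of at least $\epsilon/(1+\epsilon)$ has energy at most $(1+\epsilon)MN$, and each such component can be padded to that energy with one extra mode.

### B. Quantum protocol

For any channel, and for $x\ge0$ and $0\le y\le N$, define

$$\begin{aligned}I(x,y)={}&g(N)-g(N-y)-g(x)-\ln(1-u)-(x+y)\ln u-N\ln v\\&-\inf_{t>0}\big[y\ln(1+t)+(1+N+x)\ln(1+w/t)\big].\end{aligned}\tag{24}$$

Also let $z_N=N/(N+1)$ and $\Delta_N(z)=-g(N)-N\ln z-\ln(1-z)$. This function is nonnegative and vanishes at $z=z_N$.

**Theorem 2.** *If $K/M\to N$, then $Q_b(M,K)$ has exponent $E_b(N)$ and $P_e(M,K)$ has exponent $E(N)$, where*

$$E_b(N)=\min_{x,y}\,[(1-b)I_0+bI_1],\qquad E(N)=\max_{0\le b\le1}E_b(N).\tag{25}$$

*The exponent $E(N)$ is optimal among adaptive protocols with at most $MN$ photons, and among nonadaptive protocols of mean energy at most $MN$. For $\kappa_0=0$, $N>0$ and $b>0$,*

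$$\boxed{\,E_b(N)=\max_t\Big\{\ln\frac{1-UA^b}{CA^b}-bN\ln(vA)-\Delta_N(z)\Big\}\,}\tag{26}$$

*where $A=1+w/t$ and $z=1/[U(1+t)^b]$. The maximum runs over $t>0$ with $UA^b<1$ and $z\le z_N$.*

*Proof.* Put $M'=M-1$ and $L=M'+K+j$. Then $\lambda=(1-u)^Mu^{j+l}v^KF$, where $F=\sum_m\binom lm\binom Lmw^m$. We claim that

$$\frac{F_*}{l+L+1}\le F\le F_*,\qquad F_*=\inf_{t>0}(1+t)^l(1+w/t)^L.\tag{27}$$

If $w=0$ or $l=0$, then $F=F_*=1$. Otherwise take the minimizing $t$. Then $F/F_*=\Pr(X=Y)$ for independent binomial variables $X\sim{\rm Bin}(l,\frac t{1+t})$ and $Y\sim{\rm Bin}(L,\frac w{t+w})$. Stationarity in $t$ says that $X$ and $Y$ have equal means.

Darroch's theorem [23] states that if a sum of independent Bernoulli variables has an integer mean, that mean is its most probable value. Applying it to $X+L-Y$, which takes $l+L+1$ values, proves Eq. (27).

The standard binomial estimate is $(M'+j+1)^{-1}\le d_je^{-M'g(j/M')}\le1$. Also, with $q=K-l$,

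$$\frac{D(j,l)}{d_jd_q}=\frac{M'(M'+j+q)}{(M'+j)(M'+q)}\in\Big[\frac1{M'+j},\,1\Big].$$

Together with Eq. (27), these give, uniformly in $j$ and $l$,

$$\ln P_{M,K}(j,l)=-M'I(j/M',l/M')+O\big(\ln(M+K+j)\big),$$

with $I$ evaluated at $N=K/M'$.

The function $I$ is continuous in $(x,y,N)$. It is convex in $(x,y)$, because $g$ and an infimum of affine functions are concave. Fixing a $t$ with $u(1+w/t)<1$ shows that it grows at least linearly in $x$. Equation (20) now gives Eq. (25). Optimality follows from Theorem 1(b) and Eq. (19).

For $\kappa_0=0$, we have $(1-b)I_0+bI_1=\sup_t\Psi$, where

$$\Psi=g(N)-g(N-y)-g(x)-x\ln(UA^b)+y\ln z-\ln C-bN\ln v-b(1+N)\ln A .$$

The conditions $UA^b<1$ and $z<z_N$ define a half-line $t>t_0>0$. On it, Eq. (21) shows that $\Psi$ is minimized at

$$x=\frac{UA^b}{1-UA^b},\qquad y=N-\frac z{1-z}.$$

The minimum is the expression in braces in Eq. (26), which is therefore at most $E_b(N)$.

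At this minimizer, consider

$$\frac{\partial\Psi}{\partial\ln t}=b\Big[\frac{(1+N+x)w}{t+w}-\frac{yt}{1+t}\Big].$$

It is positive near $t_0$, where $x\to\infty$ or $y\to0$, and negative for large $t$. It therefore vanishes at some $t$. Since $\Psi$ is concave in $\ln t$, that point is a saddle point, which proves Eq. (26). ∎

### C. Quantum gain

Let $E^T(N)$ be the exponent of the TMSS with its optimal receiver. Its weights are $\pi_{MN'}=e^{-M\Delta_{N'}(z_N)+o(M)}$, so Theorems 1(c) and 2 give

$$E^T(N)=\min_{N'\ge0}\,[E(N')+\Delta_{N'}(z_N)].\tag{28}$$

To isolate the contribution of the probe, define

$$\mathcal G(N)=\frac{E(N)-E(0)}{E^C(N)-E(0)}.$$

When $n_0=n_1$, the passive exponent $E(0)$ vanishes and $\mathcal G$ is the usual ratio of exponents.

**Theorem 3.** *Let $\kappa_0=0$ and $\kappa_1,n_0,n_1>0$.*

*(a) For every $N>0$, $E(N)>E^C(N)$ and $E(N)>E^T(N)$. Moreover, $E(N)/E^T(N)\to\infty$ as $N\to\infty$.*

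*(b) If $n_0=n_1$, then $\sup_N\mathcal G=\lim_{N\to0}\mathcal G=-\ln v/\max_b\sigma_b$. This tends to $4$ as $n_1\to\infty$.*

*(c) If $n_0\ne n_1$, then $\lim_{N\to0}\mathcal G=-b_*\ln v/\sigma_{b_*}$, where $b_*$ maximizes $E_b(0)$. As $n_1\to\infty$ at fixed $\varrho=n_0/n_1$, this limit tends to*

$$\mathcal G_\infty(\varrho)=\frac{(\varrho-1)^2}{\varrho\ln\varrho-\varrho+1}.\tag{29}$$

*Proof.* Fix $0<b<1$. We first establish three properties of $E_b$.

First, $\Phi_{K_1}\otimes\Phi_{K_2}$ sends exactly $K_1+K_2$ photons. Theorem 1(a) gives

$$Q_b(M_1+M_2,K_1+K_2)\le Q_b(M_1,K_1)\,Q_b(M_2,K_2),$$

so $E_b$ is concave in $N$.

Second, Eq. (19) applied to the CS shows that $f_b(N)=E_b(N)-E_b(0)-\sigma_bN$ is nonnegative. A nonnegative concave function on $[0,\infty)$ is nondecreasing, so

$$E_b(N)-E_b(N')\ge\sigma_b(N-N')\qquad(N'\le N).\tag{30}$$

Third, $A>1$ and $\Delta_N\ge0$ in Eq. (26), while the choice $z=z_N$ gives $A-1=O(N^{1/b})$. Hence

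$$E_b(N)<E_b(0)-bN\ln v\quad(N>0),\qquad \lim_{N\to0}\frac{E_b(N)-E_b(0)}N=-b\ln v.\tag{31}$$

(a) By Eqs. (23) and (31), $f_b$ has a positive initial slope, so $f_b(N)>0$ for all $N>0$. The maximum in Eq. (22) lies in $0<b<1$. Therefore $E>E^C$.

For the TMSS, take $N'\in[N/2,N]$ and let $b'$ be optimal at $N'$. Then $E_{b'}(N)\ge E(N')\ge\sigma_{1/2}N/2$. The function $b\mapsto E_b(N)$ is continuous and vanishes at both endpoints. Thus $b'$ stays in a compact subset of $(0,1)$, on which $\sigma_b\ge c>0$.

Equation (30) now gives $E(N')\le E(N)-c(N-N')$, whereas $\Delta_{N'}(z_N)=O((N-N')^2)$. Choosing $N'$ slightly below $N$ in Eq. (28) proves $E^T<E$. Choosing $N'=0$ gives $E^T\le E(0)+\ln(1+N)$, while $E\ge\sigma_{1/2}N$.

(b) Here $E_b(0)=0$. Equation (31) gives $E\le-N\ln v$, and letting $b\to1$ gives $E/N\to-\ln v$ as $N\to0$. Also $E^C=N\max_b\sigma_b$. As $n_1\to\infty$, we have $-\ln v/\tau\to1$ and $\sigma_b/\tau\to b(1-b)$.

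(c) The passive term is strictly concave in $b$, so $b_*\in(0,1)$ is unique. Bounding $E$ below by $E_{b_*}$ and above by Eq. (31) gives

$$E(N)=E(0)-b_*N\ln v+o(N).$$

Likewise, $E^C(N)=E(0)+\sigma_{b_*}N+o(N)$. In the bright limit,

$$E_b(0)\to\ln(1-b+b\varrho)-b\ln\varrho,\qquad \frac{\sigma_b}{b\tau}\to\frac{1-b}{1-b+b\varrho}.$$

Thus $b_*\to1/\ln\varrho-1/(\varrho-1)$. Substituting this into $(1-b+b\varrho)/(1-b)$ gives Eq. (29). ∎

The TMSS is suboptimal because its errors are dominated by runs in which it emits too few photons. Part (b) shows that, at equal noise and in the bright limit, the 6 dB found in Ref. [16] is the supremum over all protocols covered by Theorem 2.

Part (c) shows that the sign of the thermal contrast matters. The identity

$$\frac1{\mathcal G_\infty(\varrho)}=\int_0^1\frac{(1-t)\,dt}{1+t(\varrho-1)}$$

shows that $\mathcal G_\infty$ increases from 1 to infinity. It is below 2 when the target raises the received noise. It exceeds 4 for $\varrho\ge6$ and grows as $\varrho/\ln\varrho$. This gain concerns the increment due to the probe, since the passive term dominates the total exponent as $N\to0$. It tends to 2 as $\varrho\to1$, because that limit does not commute with $N\to0$.

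### D. Known phase

**Theorem 4.** *Let $\kappa_0=0$, let $\phi$ be known, and put $K=\lceil MN\rceil$. Every nonadaptive protocol of mean energy at most $MN$ satisfies*

$$P_e\ge\frac{Q_{1/2}(M+1,K)^2}{4(K+1)^4}.\tag{32}$$

*The upper and lower limits of its optimal error rate $-M^{-1}\ln P_e$ therefore lie between $E(N)$ and $2E_{1/2}(N)\le2E(N)$.*

*Proof.* We may take the probe to be pure, with signal marginal $\rho$. Under $H_0$, use the Kraus operators $\sqrt{q_{\mathbf o}}\,|\mathbf o\rangle\langle\mathbf i|$, where $q_{\mathbf o}$ is the thermal distribution. By Uhlmann's theorem, the root fidelity of the two outputs is $\mathcal F(\rho)=\|Z(\rho)\|_1$, where

$$Z(\rho)_{\boldsymbol{\nu\mu},\,\mathbf{oi}}=\sqrt{q_{\mathbf o}}\,\langle\mathbf o|A_{\boldsymbol{\nu\mu}}\,\rho\,|\mathbf i\rangle .$$

Keep only the entries with $|\boldsymbol\nu|-|\boldsymbol\mu|=|\mathbf o|-|\mathbf i|$, which is a pinching. Then keep only the columns with $|\mathbf i|=k$. Neither step increases the trace norm. The result is $\pi_kZ(\rho_k)$, where $\rho_k$ is the normalized $k$-photon block of $\rho$.

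A purification of $\rho_k$ sends exactly $k$ photons, so its output does not depend on $\phi$ and Theorem 1(a) applies. The root fidelity is the minimum of $Q_{1/2}$ over measurements [24]. Hence

$$\mathcal F(\rho)\ge\pi_k\,Q_{1/2}(M,k).\tag{33}$$

Some $k\le K$ has $\pi_k\ge(K+1)^{-2}$. Equation (18) and the inequality $P_e\ge\mathcal F^2/4$ [24] give Eq. (32). The probe $\Phi_{\lfloor MN\rfloor}$ achieves $E(N)$ at any phase. ∎

For $n_0=n_1$, the Nair–Gu bound is $P_e\ge\frac14v^{MN}$ [6]. By Eq. (31), $2E_{1/2}(N)<-N\ln v$, so Theorem 4 strictly improves its exponent at every $N>0$ and every nonzero reflectivity.

Equation (33) with $k=0$ also bounds the known-phase Chernoff exponent of the TMSS, which is the quantity studied in Ref. [14], by $2E_{1/2}(0)+2\ln(1+N)$. At large $N$, the probe $\Phi_K$ exceeds this by an unbounded factor without using a phase reference.

## V. CONCLUSION

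We have solved QI with an unknown return phase in the sequential interaction model. The probe $\Phi_K$, followed by counting pairs and unpaired return photons, simulates every protocol that sends exactly $K$ photons. With one extra mode, it simulates every protocol that sends at most $K$. This gives the minimum error probability, Eq. (17), and the optimal exponent, Eqs. (25)–(26), at arbitrary reflectivity, brightness and thermal contrast. Both probes compared in Ref. [14] are strictly suboptimal.

The optimal probe is non-Gaussian, and the receiver assumes lossless idler storage and ideal frequency conversion. Adaptive protocols constrained only in mean energy are not covered. For a known phase, the exact exponent remains open within the factor of two left by Theorem 4.
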